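\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[ruled,vlined]{algorithm2e}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\Real}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\rt}{\tilde r}
\newcommand{\gb}{\bar\gamma}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\def\i{\mathrm{i}}
\def\C{\mathbb{C}}
\def\S{\mathcal{S}}
\def\T{\mathcal{T}}
\def\V{\mathbf{V}}
\def\E{\mathbf{E}}
\def\F{\mathbf{F}}

\begin{document}

\title[Optimal approximation of polyhedral surface uniformization]{Optimal Approximation of Polyhedral Surface Uniformization by Quasiconformal Simplicial Maps}
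\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct convex spaces of $K$-quasiconformal simplicial homeomorphisms that approximate the conformal map of a polyhedral disk onto an equilateral triangle. The construction needs no prior information about the map, and its cost is linear in the size of the refined mesh. It works for every $K$ above an explicit threshold, below which no such homeomorphism exists. All maps in these spaces converge uniformly on the closed surface, and in energy, at the best rate possible for simplicial maps. This removes the hypothesis of a theorem of Lipman and makes both of its conclusions sharp.
\end{abstract}
\maketitle

\section{Introduction}

Gluing Euclidean triangles along edges of equal length produces a polyhedral surface $\S=(\V,\E,\F)$, which is a Riemann surface in a natural way. We take $\S$ to be a finite oriented simplicial complex homeomorphic to a closed disk, with three marked boundary vertices $v_1,v_2,v_3$ in positive order. Let $\T$ be the equilateral triangle with corners $t_\ell=e^{2\pi\i(\ell-1)/3}$. There is a unique homeomorphism $\Psi:\S\to\T$ that is conformal in the interior and sends $v_\ell$ to $t_\ell$. We ask how well $\Psi$ can be approximated by homeomorphisms that are \emph{simplicial} (continuous, and affine on each face of a subdivision), how small their conformal distortion can be, and how to find them.

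The starting point is a theorem of Lipman \cite[Theorem 1.1]{Lip13}. Assuming that $\arg\Psi'$ is known to within $\frac\pi2-\eps$, he constructs non-empty convex spaces of simplicial homeomorphisms that are $K$-quasiconformal for some unspecified $K$ and converge to $\Psi$ locally uniformly in the interior, with no rate. To find the argument he proposes an exhaustive search, exponential in $|\F|$, and an iteration that is not proved to succeed. The closest later result we know is due to Dym, Lipman and Slutsky \cite{DLS}. For planar polygons they show that a single linear system gives simplicial maps converging in $H^1$. On Delaunay meshes these maps are bijective \cite{AL} and converge uniformly. Their theorem gives neither a rate nor a distortion bound.

Other convergence results concern different settings. Circle packings converge for planar domains \cite{RS} and equilateral surfaces \cite{BoSt}. Vertex scaling converges for suitable triangulations of smooth surfaces \cite{GLW,WZ,LWZ} and for equilateral approximations of Jordan domains \cite{LSW,LL}; see \cite{GS} for a general criterion. For polyhedral surfaces, rates governed by the cone angles are known for discrete period matrices \cite{BS}, and they improve on adapted meshes \cite{BB}. For planar polygons there are very accurate methods based on local series \cite{Vol,Bis}, whose output is not a simplicial map.

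To state the result, let $\theta_{i,j}$ be the angles of the faces at a vertex $v_i\in\V$, and let $\theta_i=\sum_j\theta_{i,j}$. Let $\Theta_i$ be $2\pi$, $\pi$ or $\pi/3$ according as $v_i$ is an interior, an unmarked boundary, or a marked vertex. Put
$$\gamma_i=\Theta_i/\theta_i,\qquad \kappa=\min_i\gamma_i .$$
Euler's formula gives $\sum\theta_i=\sum\Theta_i$. So $\kappa<1$ unless all $\gamma_i=1$, in which case $\S$ is an equilateral triangle and $\Psi$ is a similarity. We exclude this trivial case throughout.

Call an unmarked boundary vertex an \emph{ear} if it belongs to only one face. If $\S$ has no ears, each equation
\begin{equation}\label{e:lambda}
\sum_j 2\arctan\Big(\lambda_i\tan\frac{\theta_{i,j}}2\Big)=\Theta_i
\end{equation}
has a unique solution $\lambda_i>0$, because the left side increases from $0$ to $\pi$ times the number of faces at $v_i$. We set
$$K_*=\max_i\max\{\lambda_i,\lambda_i^{-1}\}.$$
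Let $\S^q=(\V^q,\E^q,\F^q)$ be the result of $q$ regular subdivisions, each of which cuts every face into four through the midpoints of its edges. The distortion of an affine map is the ratio of its larger to its smaller singular value. A simplicial homeomorphism is $K$-quasiconformal if its distortion is at most $K$ on each face. Homeomorphisms $\S\to\T$ are always required to send $v_\ell$ to $t_\ell$.

\begin{thm}\label{thm:main}
Let $\S$ have no ears, and let $K>K_*$. There are constants $Q,C,c>0$, depending on $\S$ and $K$, with the following property. For $q\geq Q$, Algorithm \ref{alg} constructs in $O(|\F^q|)$ operations a convex space $U^q$ of simplicial maps of $\S^q$, together with an element of $U^q$, such that:
\begin{enumerate}
\item Every $\Phi\in U^q$ is a $K$-quasiconformal homeomorphism of $\S$ onto $\T$.
\item Every $\Phi\in U^q$ satisfies
$$\norm{\Phi-\Psi}_{L^\infty(\S)}+\norm{D(\Phi-\Psi)}_{L^2(\S)}\leq C\,2^{-\kappa q}.$$
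\end{enumerate}
Both conclusions are sharp:
\begin{enumerate}
\setcounter{enumi}{2}
\item For every $q$, every simplicial homeomorphism $\S^q\to\T$ has distortion at least $K_*$ on some face.
\item For $q\geq Q$ and every simplicial map $\Phi:\S^q\to\C$, each of the two norms in \textup{(2)} is at least $c\,2^{-\kappa q}$.
\end{enumerate}
\end{thm}

Nothing is assumed about $\Psi'$, and the faces need not be acute or Delaunay. The absence of ears is necessary, since an affine bijection cannot open an angle of a triangle to $\pi$. As in \cite{Lip13}, the space $U^q$ is given by linear boundary conditions and one cone inequality per face. An operation is an exact arithmetic operation, a comparison, or an evaluation of an elementary function. The numbers $\lambda_i$ and a finite atlas of $\S$ are prepared once, independently of $q$. We do not estimate how the constants, including the one in the operation count, depend on $\S$ and $K$, and we make no claim at $K=K_*$.

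The method also settles the problem when the subdivision may be chosen freely. Let $K_\infty=\max_i\max\{\gamma_i,\gamma_i^{-1}\}$.

\begin{thm}\label{thm:free}
Let $K>K_\infty$; ears are allowed. There are subdivisions of $\S$ into $N\asymp4^q$ triangles on which, for all large $q$, one can construct in $O(N)$ operations a convex space of $K$-quasiconformal simplicial homeomorphisms $\S\to\T$, and an element of it, such that every $\Phi$ in the space satisfies
$$\norm{\Phi-\Psi}_{L^\infty(\S)}\leq CN^{-1},\qquad \norm{D(\Phi-\Psi)}_{L^2(\S)}\leq CN^{-1/2}.$$
On any subdivision of $\S$ into $N$ triangles, every simplicial homeomorphism onto $\T$ has distortion at least $K_\infty$ on some face, and for every simplicial map the two errors are at least $cN^{-1}$ and $cN^{-1/2}$.
\end{thm}

The proof keeps Lipman's division into feasibility, approximation and convexity. Section \ref{s:structure} fixes the charts and shows that sampling $\Psi$ at the vertices, his source of a feasible map, can flip triangles at all fine levels. Section \ref{s:feasibility} contains the main new step: near each vertex we join $\Psi$ to an extremal piecewise linear map, with arbitrarily small loss in distortion. Section \ref{s:approximation} replaces the normal family argument of \cite{Lip13} by an integral estimate. Section \ref{s:algorithm} finds the convex space from one small linear least squares problem and proves the two theorems.

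\section{Conformal structure and subdivisions}\label{s:structure}

The letters $c,C$, and the constants implicit in $\asymp$, may depend on $\S$, $K$ and the grading parameter $\nu$ defined below. They never depend on $q$ or on the parameter $R$ of Section \ref{s:feasibility}. We write $C_R$ when dependence on $R$ is allowed. Derivatives on $\S$ are taken in an oriented isometric coordinate $z$ on each face. Put $\gb=\max_i\gamma_i>1$.

Let $\Gamma_\ell$ be the boundary arc from $v_\ell$ to $v_{\ell+1}$ and let $e_\ell=t_{\ell+1}-t_\ell$, with indices modulo $3$. A continuous map $\S\to\C$ is \emph{admissible} if it takes each $\Gamma_\ell$ into the line $t_\ell+\Real e_\ell$. Such a map sends $v_\ell$ to $t_\ell$. These are the relaxed boundary conditions of \cite{DLS}.

\medskip\noindent\textbf{Charts.}
For $a\in\S$ choose $\rho_a\in(0,1]$ so that the closed ball of radius $2\rho_a$ about $a$ meets only faces and edges that contain $a$. For all $a\in\V$ use one radius $\rho$. Let $B_a$ be the closed ball of radius $\rho_a$. The balls $B_i=B_{v_i}$ are disjoint. In polar coordinates $(r,\phi)$ about $a$ define
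$$w_a=(r/\rho_a)^{\gamma}e^{\i\gamma\phi},$$
where $\gamma=\gamma_i$ if $a=v_i$, and $\gamma=1$ if $a\notin\V$. At a vertex $\phi$ is measured from an edge, and at a boundary point it is measured from the outgoing boundary direction. Thus $w_a(B_a)$ is the unit disk, its upper half, or the sector $0\leq\arg w\leq\pi/3$.

By Schwarz reflection, $\psi_a=\Psi\circ w_a^{-1}$ extends holomorphically to a neighborhood of the closed unit disk. The extension is injective, because the reflected copies of $\T$ along a side, or around a corner, do not overlap. Hence $\psi_a'$, $1/\psi_a'$ and $\psi_a''$ are bounded on the closed unit disk. The boundary conditions force the following form of the Taylor series:
\begin{equation}\label{e:series}
\psi_a(w)=
\begin{cases}
\sum_j c_jw^j,\quad c_j\in\C, & a\notin\partial\S,\\
t_\ell+e_\ell\sum_j c_jw^j,\quad c_j\in\Real, & a\in\Gamma_\ell\setminus\{v_\ell,v_{\ell+1}\},\\
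t_\ell+e_\ell\sum_{j\equiv1\ (3)}c_jw^j,\quad c_j\in\Real, & a=v_\ell .
\end{cases}
\end{equation}
We write $w_i,\psi_i$ when $a=v_i$. From now on $r(p)=\min\{\dist(p,\V),\rho\}$. We have $|\Psi'|\asymp r^{\gamma_i-1}$ in $B_i$, while $\Psi'$, $1/\Psi'$ and $\Psi''$ are bounded outside these balls. Therefore
\begin{equation}\label{e:Psi}
c\,r^{\gb-1}\leq|\Psi'|\leq C\,r^{\kappa-1}.
\end{equation}
Fix $s_0\in(2,4)$ with $(\gb-1)(s_0-2)<2$. Then
\begin{equation}\label{e:s0}
\int_\T|(\Psi^{-1})'|^{s_0}=\int_\S|\Psi'|^{2-s_0}<\infty .
\end{equation}
Since $\Psi^{-1}$ is continuous, and locally Lipschitz off a finite set, it follows that $X\circ\Psi^{-1}\in W^{1,s_0}(\T)$ for every Lipschitz function $X$ on $\S$.

\medskip\noindent\textbf{Subdivisions.}
To prove both theorems at once we use the graded refinement of \cite{BNZ}. Fix $\nu\in(0,1]$ and put $\sigma=2^{-1/\nu}$. Let $\S^1$ be the regular subdivision of $\S$. To pass from $\S^q$ to $\S^{q+1}$, $q\geq1$, cut each edge that has an endpoint in $\V$ at the fraction $\sigma$ of its length from that endpoint. Cut the other edges at their midpoints, and join the three new points in each face. For $\nu=1$ this is regular subdivision. Set
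$$h=\sigma^q,\quad\text{so that } h^\nu=2^{-q},\qquad\text{and}\qquad r_f=\min_f r\quad(f\in\F^q).$$

\begin{lem}\label{lem:mesh}
For $q\geq1$, the faces of $\S^q$ at $v_i$ are the faces of $\S$ at $v_i$ scaled by $h/(2\sigma)$. All angles of $\S^q$ are at least $c$, and every $f\in\F^q$ satisfies
$$c\,h\leq\diam f\leq C\,h^\nu\max\{r_f,h\}^{1-\nu}.$$
\end{lem}
\begin{proof}
The first statement is immediate, and it gives the others for faces touching $\V$. Any other face has a first ancestor that does not touch $\V$, at some level $m\leq q$. This ancestor belongs to one of finitely many similarity classes, and its diameter and its distance from $\V$ are $\asymp\sigma^m$. It is afterwards subdivided regularly. So $f$ is similar to it, $r_f\asymp\sigma^m$, and $\diam f\asymp\sigma^m2^{m-q}=h^\nu\sigma^{m(1-\nu)}\geq h$.
\end{proof}

\noindent\textbf{Distortion.}
On a face $f$ we write a simplicial map as $\alpha_fz+\beta_f\bar z+\delta_f$. It preserves orientation and has distortion at most $K$ exactly when $\alpha_f\neq0$ and $|\beta_f|\leq k|\alpha_f|$. Here and below
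$$k=\frac{K-1}{K+1},\qquad k_*=\frac{K_*-1}{K_*+1}.$$
The following classical fact explains equation \eqref{e:lambda}.

\begin{lem}\label{lem:angle}
If an orientation-preserving linear map takes an angle $\theta\in(0,\pi)$ to an angle $\theta'$, then its distortion is at least $\max\{\lambda,\lambda^{-1}\}$, where $\lambda=\tan\frac{\theta'}2/\tan\frac\theta2$. Equality holds if the map preserves length on both sides of the angle.
\end{lem}
\begin{proof}
After similarities the map fixes $1$ and sends $\omega=e^{\i\theta}$ to a point $\omega'$ of argument $\theta'$. Then $|\beta/\alpha|=|\omega'-\omega|/|\omega'-\bar\omega|$, so the logarithm of the distortion is the hyperbolic distance from $\omega$ to $\omega'$ in the upper half-plane. This distance is at least $|\int_\theta^{\theta'}d\phi/\sin\phi|=|\log\lambda|$, with equality if $|\omega'|=1$.
\end{proof}

Lipman conjectured that sampling $z^\gamma$ on the regular subdivisions of a triangle with angle $\theta$ at the origin gives uniformly quasiconformal homeomorphisms whenever $\gamma\theta<\pi$ \cite[Conjecture 2.4]{Lip13}. This is false.

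\begin{prop}\label{prop:flip}
Let $\theta=5\pi/6$ and $\xi=e^{\i\theta/2}$. On every regular subdivision of level $q\geq1$ of the triangle with corners $0,\bar\xi,\xi$, the simplicial interpolant of $z^{1/2}$ preserves the orientation of one face and reverses that of an adjacent face.
\end{prop}
\begin{proof}
The face at $0$ keeps its orientation. Up to scale, its neighbor has vertices $\bar\xi$, $2\cos\frac\theta2$, $\xi$, and the second lies to the right of the vertical line through the other two. Their images are $e^{-\i\theta/4}$, $(2\cos\frac\theta2)^{1/2}$, $e^{\i\theta/4}$. The second image lies to the left of the line through the other two when $2\cos\frac\theta2<\cos^2\frac\theta4$, that is, when $\cos\frac\theta2<\frac13$. Finally, $\cos\frac{5\pi}{12}<0.26$.
\end{proof}

By rescaling, the interpolant of $\Psi$ folds in the same way for all large $q$ if $\S$ has such a face at a vertex with $\gamma_i=\frac12$. Lipman's theorem is unaffected, since he first subdivides $\S$ to make the angles at the vertices small. On the given triangulation, however, even exact knowledge of $\Psi$ does not directly provide a feasible map.

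\section{Feasibility}\label{s:feasibility}

Assume that $\S$ has no ears and that $K>K_*$. We modify $\Psi$ within distance $Rh$ of $\V$ before sampling it. Throughout this section
\begin{equation}\label{e:range}
R\geq16,\qquad Rh\leq c_0:=\rho\,(4K_*)^{-1/\kappa}.
\end{equation}

Fix a vertex $v_i$ and write $\gamma=\gamma_i$. Let $L:B_i\to\C$ send $v_i$ to $0$, be linear on each face, be isometric on each edge at $v_i$, send the edge $\phi=0$ into the positive real axis, and take the angles $\theta_{i,j}$, in order, to consecutive angles $2\arctan(\lambda_i\tan\frac{\theta_{i,j}}2)$. By \eqref{e:lambda} these angles add up to $\Theta_i$, so $L$ is well defined also at an interior vertex. By Lemma \ref{lem:angle} its distortion is at most $K_*$. We can write
$$L=r\,e^{g(\phi)},\qquad 0\leq\phi\leq\theta_i,$$
where $g$ is continuous, is smooth on the closed angular interval of each face, and satisfies
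$$g(0)=0,\qquad g(\theta_i)=\i\Theta_i,\qquad 0\leq\im g\leq\Theta_i,\qquad |\re g|\leq\log K_* .$$

We pass from $L$ to the chart $w_i$ by interpolating their logarithms slowly in the variable $x=\log(r/\rho)$. Let $\chi_0$ be the $C^2$ function equal to $0$ for $y\leq0$, to $10y^3-15y^4+6y^5$ on $[0,1]$, and to $1$ for $y\geq1$. Put
$$\chi(x)=\chi_0\Big(\frac{x-\log(\sqrt R\,h/\rho)}{\log\sqrt R}\Big),\qquad
A(x)=\gamma x+(\gamma-1)\int_x^\infty(1-\chi(y))\,dy,$$
and
\begin{equation}\label{e:W}
W_i=e^{\Lambda},\qquad \Lambda(x,\phi)=A(x)+(1-\chi(x))\,g(\phi)+\chi(x)\,\i\gamma\phi,
\end{equation}
with $W_i(v_i)=0$. Note that $A'=1-\chi+\chi\gamma\in[\kappa,\gb]$ and $A(0)=0$. Hence
\begin{equation}\label{e:A}
(r/\rho)^{\gb}\leq e^{A}\leq(r/\rho)^\kappa\quad\text{in }B_i .
\end{equation}
For $r\geq Rh$ we have $W_i=w_i$. For $r\leq\sqrt R\,h$ the map $W_i$ is a positive multiple of $L$. For $r\leq Rh$ we have $|W_i|\leq K_*(Rh/\rho)^\kappa\leq\frac14$. Also $\Lambda(x,0)=A(x)$ and $\Lambda(x,\theta_i)=A(x)+\i\Theta_i$. It follows that
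$$G_R=\psi_i\circ W_i\ \text{ in each }B_i,\qquad G_R=\Psi\ \text{ elsewhere}$$
defines an admissible map, which equals $\Psi$ where $r\geq Rh$. The maps $W_i$ are explicit and do not involve $\Psi$.

We prescribe the distortion bounds
\begin{equation}\label{e:kf}
k_f=\min\big\{k,\ (Rh/r_f)^\nu\big\},\qquad f\in\F^q,
\end{equation}
with $k_f=k$ if $r_f=0$.

\begin{thm}\label{thm:feasibility}
There is $R_0\geq16$, independent of $q$, with the following property. Assume \eqref{e:range}, and let $\Phi$ be a simplicial map of $\S^q$ with
\begin{equation}\label{e:tolerance}
|\Phi(v)-G_R(v)|\leq h^{\gb+1}\qquad\text{for all }v\in\V^q .
\end{equation}
\begin{enumerate}
\item If $R\geq R_0$, then $|\beta_f|<k_f|\alpha_f|$ on every face $f\in\F^q$.
\item If $2\nu\leq\kappa$, then $\norm{\Phi-\Psi}_{L^\infty(\S)}\leq CR^\kappa4^{-q}$.
\end{enumerate}
\end{thm}

The proof rests on estimates for the derivatives of $G_R$. Let $\rt=\max\{r,\sqrt R\,h\}$. Define a weight $m$ on $\S$ by $m=e^A/r$ in $B_i$ and $m=1/\rho$ elsewhere. In $B_i$ it is constant for $r\leq\sqrt R\,h$, since $A'=1$ there. So $m$ extends continuously to $\S$, and by \eqref{e:A}
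\begin{equation}\label{e:m}
c\,\rt^{\,\gb-1}\leq m\leq C\,\rt^{\,\kappa-1},\qquad m\rt\leq1,\qquad |\nabla\log m|\leq C/\rt .
\end{equation}

\begin{lem}\label{lem:G}
The map $G=G_R$ is $C^2$ on each closed face of $\S$, and
$$|G-\Psi|\leq C(Rh)^\kappa,\qquad |D^2G|\leq C\,m/\rt .$$
If $R$ exceeds a constant independent of $q$, then also
$$|\partial G|\geq c\,m,\qquad |\db G|\leq\Big(k_*+\frac C{\log R}\Big)|\partial G| .$$
\end{lem}
\begin{proof}
Outside the balls $B_i$ we have $G=\Psi$ and $m\asymp\rt\asymp1$, so the claims are clear. Work in one face of $B_i$, where $\zeta=x+\i\phi=\log(z/\rho)$ is a holomorphic coordinate, and write $W=W_i$. The first estimate holds because $|W|$ and $|w_i|$ are at most $C(Rh)^\kappa$ wherever they differ.

The first and second derivatives of $\Lambda$ in $(x,\phi)$ are bounded independently of $R$ and $h$, and $|W|\asymp mr$. Hence $|DW|\leq Cm$ and $|D^2W|\leq Cm/r$. For $r\leq\sqrt R\,h$ the map $W$ is linear. So it is $C^2$ up to the vertex, and $|D^2W|\leq Cm/\rt$ everywhere. The chain rule and $m\rt\leq1$ give
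$$|D^2G|\leq C\big(|DW|^2+|D^2W|\big)\leq Cm/\rt .$$

For the remaining estimates consider
$$Z=\{\omega\in\C:\ |1+\i\omega|\leq k_*|1-\i\omega|\}.$$
This is a Euclidean disk in the upper half-plane, and it contains $\i$. Since $\log L=x+g(\phi)+\mathrm{const}$, the distortion bound for $L$ says exactly that $g'(\phi)\in Z$. Put
$$a=1-\chi+\chi\gamma,\qquad b=(1-\chi)\,g'+\chi\gamma\,\i .$$
Then $b/a$ is a convex combination of $g'$ and $\i$, so $b/a\in Z$. Consequently
$$|a+\i b|\leq k_*|a-\i b|,\qquad |a-\i b|\geq a+\im b\geq\kappa .$$
Differentiating \eqref{e:W} gives
$$2\partial_\zeta\Lambda=a-\i b+\chi'\cdot(\i\gamma\phi-g),\qquad
2\partial_{\bar\zeta}\Lambda=a+\i b+\chi'\cdot(\i\gamma\phi-g),$$
and $|\chi'|\leq C/\log R$. For large $R$ we obtain $|\partial_\zeta\Lambda|\geq\kappa/4$ and $|\partial_{\bar\zeta}\Lambda|\leq(k_*+C/\log R)|\partial_\zeta\Lambda|$. The quantities $|\partial G|$ and $|\db G|$ are obtained from these two by multiplying by $|\psi_i'(W)|\,|W|/r\asymp m$. At the vertex the estimates follow by continuity.
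\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:feasibility}]
Let $f\in\F^q$ have diameter $d$. Choose $p\in f$ with $r(p)=r_f$, and put
$$\eps_f=(h/\rt(p))^\nu,\qquad\text{so that}\quad h\leq\eps_f\leq R^{-\nu/2}.$$
Lemma \ref{lem:mesh} gives $ch\leq d\leq C\eps_f\,\rt(p)$. As $\rt\geq\rt(p)$ on $f$, the last inequality in \eqref{e:m} shows that $m\asymp m(p)$ on $f$. Hence $|D^2G|\leq Cm(p)/\rt(p)$ on $f$.

Let $G_1$ be the first order Taylor polynomial of $G$ at $p$. Then $|G-G_1|\leq Cd^2m(p)/\rt(p)$ on $f$. The map $\Phi-G_1$ is affine, so by \eqref{e:tolerance}
\begin{equation}\label{e:interp}
|\Phi-G_1|+|\Phi-G|\leq C\big(d^2m(p)/\rt(p)+h^{\gb+1}\big)\quad\text{on }f .
\end{equation}
The angles of $f$ are bounded below, so the gradient of an affine function is at most $C/d$ times its maximum modulus on $f$. Therefore
$$|\alpha_f-\partial G(p)|+|\beta_f-\db G(p)|\leq C\big(\eps_f\,m(p)+h^{\gb}\big)\leq C\eps_f\,m(p),$$
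where we used $m\geq ch^{\gb-1}$ and $\eps_f\geq h$. For large $R$, Lemma \ref{lem:G} now gives $\alpha_f\neq0$ and
$$\frac{|\beta_f|}{|\alpha_f|}\leq\frac{|\db G(p)|}{|\partial G(p)|}+C\eps_f\leq k_*+\frac C{\log R}+CR^{-\nu/2}<k .$$
If $r_f\leq Rh$, then $k_f=k$ and we are done. If $r_f>Rh$, then $\db G(p)=0$, and the first inequality gives $|\beta_f/\alpha_f|\leq C(h/r_f)^\nu$. This is less than $(Rh/r_f)^\nu$ for large $R$, which proves (1).

If $2\nu\leq\kappa$, then by \eqref{e:m} the right side of \eqref{e:interp} is at most
$$C\big(h^{2\nu}\rt(p)^{\kappa-2\nu}+h^2\big)\leq Ch^{2\nu}.$$
Also $|G-\Psi|\leq CR^\kappa h^{\kappa}\leq CR^\kappa h^{2\nu}$. Since $h^{2\nu}=4^{-q}$, this proves (2).
\end{proof}

\section{Approximation}\label{s:approximation}

We now show that the bounds \eqref{e:kf} alone force a simplicial map to be close to $\Psi$.

\begin{thm}\label{thm:approximation}
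Let $\Phi$ be an admissible simplicial map of $\S^q$ with $|\beta_f|\leq k_f|\alpha_f|$ on every face. Then
$$\norm{\Phi-\Psi}_{L^\infty(\S)}+\norm{D(\Phi-\Psi)}_{L^2(\S)}\leq
\begin{cases}C_R\,2^{-\kappa q}&\text{if }\nu=1,\\ C_R\,2^{-q}&\text{if }2\nu\leq\kappa.\end{cases}$$
\end{thm}

We use Bojarski's argument for the Beltrami equation (see \cite{AIM}) after unfolding $\T$ to a torus, as is done for orbifolds in \cite{AL}.

\begin{lem}\label{lem:reflection}
There are constants $b_s$, $1<s<\infty$, with $b_2=1$ and $b_s\to1$ as $s\to2$, such that the following holds. Let $u\in W^{1,s}(\T)$ be continuous and take each side $[t_\ell,t_{\ell+1}]$ into $\Real e_\ell$. Then
\begin{equation}\label{e:beurling}
\norm{\partial u}_s\leq b_s\norm{\db u}_s .
\end{equation}
If $s>2$, then moreover
\begin{equation}\label{e:potential}
\norm u_\infty\leq C\sup_{z\in\T}\int_\T\frac{|Du(y)|}{|z-y|}\,dA(y)\leq C_s\norm{\db u}_s .
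\end{equation}
\end{lem}
\begin{proof}
The group generated by the reflections in the sides of $\T$ acts simply transitively on the triangles of the equilateral tiling. For an element $H$ of this group with linear part $H_0$, set $u(Hz)=H_0u(z)$. The boundary condition makes this extension continuous, so it is locally in $W^{1,s}$. The functions $|\partial u|$ and $|\db u|$ are invariant under the group. The extension is periodic under the translation subgroup, and so descends to a flat torus tiled by six triangles.

On the torus, $\partial u$ is obtained from $\db u$ by the Fourier multiplier $\bar\xi/\xi$, taken to be $0$ at $\xi=0$. This multiplier has norm $1$ on $L^2$ and is bounded on $L^s$ for $1<s<\infty$ by the periodic Calder\'on--Zygmund theorem \cite{CZ}. By Riesz--Thorin interpolation its norm $b_s$ tends to $1$ as $s\to2$. This proves \eqref{e:beurling}.

On a convex domain, the difference between $u(z)$ and the mean of $u$ is bounded by a constant times the integral in \eqref{e:potential} \cite[Lemma 7.16]{GT}. Since $u(t_1)\in\Real e_1\cap\Real e_3=\{0\}$, the first inequality follows. The second follows from H\"older's inequality and \eqref{e:beurling}.
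\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approximation}]
Let $u=(\Phi-\Psi)\circ\Psi^{-1}=\Phi\circ\Psi^{-1}-\mathrm{id}$. By \eqref{e:s0} and admissibility, Lemma \ref{lem:reflection} applies to $u$ for all $1<s\leq s_0$. By conformal invariance, the two norms to be estimated are $\norm u_\infty$ and $\norm{Du}_2$.

Let $\mu$ be the function on $\T$ equal to $k_f$ on $\Psi(f)$. Since $\Psi$ is conformal,
$$|\db u|\leq\mu\,|1+\partial u|\leq\mu+k|\partial u|\quad\text{almost everywhere.}$$
Choose $s_+\in(2,s_0]$ so close to $2$ that it and its conjugate exponent $s_-$ satisfy $kb_{s_\pm}<1$ and $s_->2\kappa$. This is possible because $k<1$ and $\kappa<1$. For $s\in\{s_-,2,s_+\}$, inequality \eqref{e:beurling} gives $(1-kb_s)\norm{\db u}_s\leq\norm\mu_s$, and hence
\begin{equation}\label{e:Du}
\norm{Du}_s\leq C\norm\mu_s .
\end{equation}

By Lemma \ref{lem:mesh}, $r\leq C\max\{r_f,h\}$ on $f$. So $k_f\leq C_R\min\{1,(h/r)^\nu\}$ at every point of $f$. Changing variables and using \eqref{e:Psi},
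\begin{equation}\label{e:mu}
\norm\mu_s^s\leq C_R\Big(h^{\nu s}+\int_0^\rho\min\{1,(h/r)^{\nu s}\}\,r^{2\kappa-1}\,dr\Big).
\end{equation}

If $2\nu\leq\kappa$, then $\nu s<2\kappa$ because $s<4$. Thus $\norm\mu_s\leq C_Rh^\nu=C_R2^{-q}$, and the claim follows from \eqref{e:Du} and \eqref{e:potential}.

Now let $\nu=1$ and put $\delta=h^\kappa=2^{-\kappa q}$. As $s>2\kappa$, the right side of \eqref{e:mu} is at most $C_R\delta^2$. So $\norm{Du}_s\leq C_R\delta^{2/s}$ for the three exponents, and $s=2$ is the energy estimate. For the uniform estimate, split the integral in \eqref{e:potential} at $|z-y|=\delta$. Apply H\"older's inequality with $Du\in L^{s_+}$ on the inner part and $Du\in L^{s_-}$ on the outer part. This gives
\[
\norm u_\infty\leq C\big(\delta^{1-2/s_+}\norm{Du}_{s_+}+\delta^{1-2/s_-}\norm{Du}_{s_-}\big)\leq C_R\,\delta .\qedhere
\]
\end{proof}

\section{Convex spaces and their construction}\label{s:algorithm}

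Section \ref{s:feasibility} shows that the bounds \eqref{e:kf} can be met, and Section \ref{s:approximation} shows that any admissible map meeting them is close to $\Psi$. To obtain a convex set we use the cones introduced by Lipman \cite{Lip12,Lip13}. Given $R$ and angles $\tau=(\tau_f)_{f\in\F^q}$, let $U^q_{R,\tau}$ be the set of admissible simplicial maps of $\S^q$ with
\begin{equation}\label{e:cone}
|\beta_f|<k_f\re\big(e^{-\i\tau_f}\alpha_f\big)\qquad\text{for all }f\in\F^q .
\end{equation}
The coefficients $\alpha_f,\beta_f$ are linear in the vertex values. So $U^q_{R,\tau}$ is an open convex subset of the affine space of admissible simplicial maps.

Its elements are homeomorphisms, by a degree argument of the kind used in \cite{Lip12,DLS}. We give the proof because we impose no ordering on the boundary vertices.

\begin{prop}\label{prop:homeo}
An admissible simplicial map $\Phi$ with $|\beta_f|<|\alpha_f|$ on every face is a homeomorphism of $\S$ onto $\T$.
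\end{prop}
\begin{proof}
Let $y$ avoid the three lines $t_\ell+\Real e_\ell$ and the images of all edges. Every face keeps its orientation, so the number of preimages of $y$ is the winding number of $\Phi|_{\partial\S}$ about $y$. The linear homotopy from $\Phi|_{\partial\S}$ to $\Psi|_{\partial\S}$ stays in the three lines. Hence $y$ has one preimage if $y\in\T$, and none otherwise. As the image triangles are closed and non-degenerate, $\Phi(\S)=\T$.

Next, $\Phi:\S\to\T$ is open. The faces around a point $p$ are mapped to consecutive sectors at $\Phi(p)$, all turning in the positive direction and all lying in $\T$. If $p$ is interior, they cover a disk about $\Phi(p)$. If $p\in\Gamma_\ell$ is unmarked, they begin and end on the line $t_\ell+\Real e_\ell$, so they cover a half-disk on the side of $\T$. If $p=v_\ell$, they run from one side of $\T$ at $t_\ell$ to the other. In each case they cover a neighborhood of $\Phi(p)$ in $\T$.

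If two points had the same image, openness would give an open subset of $\T$ whose points have two preimages. This contradicts the first paragraph. So $\Phi$ is a continuous bijection between compact spaces.
\end{proof}

\subsection{Computing the uniformization in charts}

It remains to compute $G_R$ to the accuracy \eqref{e:tolerance}. We do so by matching truncated series on overlapping charts. For planar polygons, representations of this type go back to Volkov's block method \cite{Vol} and are used by Bishop \cite{Bis}.

Choose a finite set of centers $a$, containing $\V$, such that the open sets $O_a=\{p\in B_a:|w_a(p)|<\frac14\}$ cover $\S$. This choice depends only on $\S$. Put $n=q^2$ and $q'=\lfloor q/2\rfloor$. Let $\mathcal P_n$ be the real affine space of families $P=(P_a)$ of polynomials of degree at most $n$ that have the forms \eqref{e:series}. Define
\begin{equation}\label{e:LS}
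\mathcal E(P)=\Big(\sum_{(a,b,v)}\big|P_a(w_a(v))-P_b(w_b(v))\big|^2\Big)^{1/2}.
\end{equation}
The sum runs over all pairs of centers $a,b$ and all $v\in\V^{q'}\cap B_a\cap B_b$ with $|w_a(v)|,|w_b(v)|\leq\frac12+\frac1n$.

\begin{lem}\label{lem:LS}
For all large $q$, $\mathcal E$ has a unique minimizer $P\in\mathcal P_n$, and
$$|P_a(w)-\psi_a(w)|\leq C\,2^{\,q-q^2}\qquad\text{for all centers $a$ and all }|w|\leq\tfrac12 .$$
\end{lem}

The proof is in Appendix \ref{a:LS}. By Cauchy's estimate, $\arg P_a'\to\arg\psi_a'$ uniformly on $|w|\leq\frac14$. So the lemma supplies, in particular, the information that is assumed in \cite{Lip13}.

\begin{lem}\label{lem:evaluate}
Fix $R\geq16$. For all large $q$, an admissible simplicial map of $\S^q$ satisfying \eqref{e:tolerance} can be computed in at most $C_R4^q$ operations.
\end{lem}
\begin{proof}
Minimizing \eqref{e:LS} is a linear least squares problem with $O(2^q)$ equations and $O(n)$ real unknowns. Forming and solving the normal equations takes $O(2^qn^2+n^3)=o(4^q)$ operations. The error in Lemma \ref{lem:LS} is $o(h^{\gb+1})$.

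By Lemma \ref{lem:mesh}, at most $C_R$ vertices $v$ have $r(v)<Rh$. At such a vertex $|W_i(v)|\leq\frac14$, and we use the value $P_{v_i}(W_i(v))$, at cost $O(n)$.

At the other vertices $G_R=\Psi$. Fix an integer $J$ with $\kappa(J+1)>2(\gb+1)/\nu$. A face $f'$ of $\S^{q'}$ has diameter $O(2^{-q'})$, so for large $q$ it lies in some $O_a$. The charts are H\"older continuous with exponent $\kappa$, so $w_a(f')$ has diameter $O(2^{-\kappa q'})$. Compute the Taylor polynomial of $P_a$ of degree $J$ at one point of $w_a(f')$. For all faces $f'$ together this costs $O(2^qn)$. The $P_a$ are uniformly bounded on $|w|\leq\frac12$, so by Cauchy's estimates this polynomial differs from $P_a$ on $w_a(f')$ by
$$O(2^{-\kappa q'(J+1)})=o(h^{\gb+1}).$$
Evaluate it at $w_a(v)$ for the vertices $v\in\V^q$ in $f'$, at cost $O(1)$ each. A vertex lying in several faces $f'$ is assigned to any one of them.

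Finally, set the value at $v_\ell$ to $t_\ell$, and project the values at the other vertices of $\Gamma_\ell$ orthogonally onto $t_\ell+\Real e_\ell$. Since $G_R$ is admissible, this does not increase the error.
\end{proof}

\subsection{The algorithm}

The constant $R_0$ need not be known, because the conclusion of Theorem \ref{thm:feasibility}(1) can be tested face by face.

\begin{algorithm}[ht]
\KwIn{A marked surface $\S$ without ears, $K>K_*$, a level $q$, and a grading $\nu$ (equal to $1$ for regular subdivision)}
\KwOut{A convex space $U^q$ and a map $\Phi^q\in U^q$}
Build $\S^q$ and minimize \eqref{e:LS} over $\mathcal P_n$\;
$R\leftarrow16$\;
\While{$Rh\leq c_0$}{
Compute $\Phi^q$ as in Lemma \ref{lem:evaluate}, and $k_f$ from \eqref{e:kf}\;
\If{$|\beta_f|<k_f|\alpha_f|$ for all $f\in\F^q$}{
$\tau_f\leftarrow\arg\alpha_f$ for all $f\in\F^q$\;
\Return{$U^q=U^q_{R,\tau}$ and $\Phi^q$}\;}
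$R\leftarrow2R$\;}
Report that $q$ is too small\;
\caption{Construction of a non-empty convex space.}\label{alg}
\end{algorithm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first let $\nu$ be arbitrary. Take $q$ so large that $2R_0h\leq c_0$ and that Lemma \ref{lem:evaluate} applies to each of the finitely many values $R\leq2R_0$ in the loop. By Theorem \ref{thm:feasibility}(1), the algorithm stops with some $R\leq2R_0$. It has then used $O(4^q)=O(|\F^q|)$ operations. The choice of $\tau_f$ gives $\Phi^q\in U^q$.

By \eqref{e:cone}, every $\Phi\in U^q$ satisfies $|\beta_f|<k_f|\alpha_f|\leq k|\alpha_f|$. Proposition \ref{prop:homeo} gives (1). For $\nu=1$, Theorem \ref{thm:approximation} gives (2), since $R$ takes only finitely many values.

For (3), let a simplicial homeomorphism $\S^q\to\T$ have distortion at most $K'$. The faces of $\S^q$ at $v_i$ have angles $\theta_{i,j}$, and the image angles add up to $\Theta_i$. By Lemma \ref{lem:angle},
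\begin{equation}\label{e:necessary}
\sum_j2\arctan\Big(\frac1{K'}\tan\frac{\theta_{i,j}}2\Big)\leq\Theta_i\leq\sum_j2\arctan\Big(K'\tan\frac{\theta_{i,j}}2\Big).
\end{equation}
Comparing with \eqref{e:lambda} gives $1/K'\leq\lambda_i\leq K'$ for all $i$, that is, $K'\geq K_*$.

For (4), take a vertex $v_i$ with $\gamma_i=\kappa$ and a face of $\S$ at $v_i$, with the coordinate $z$ centered at $v_i$. For some $a\neq0$,
\begin{equation}\label{e:expansion}
\Psi(z)=\Psi(0)+az^\kappa+O(|z|^{2\kappa}),\qquad \Psi'(z)=a\kappa z^{\kappa-1}+O(|z|^{2\kappa-1}).
\end{equation}
The corresponding face of $\S^q$ is $hf_0$, where $f_0$ is a fixed triangle with an edge $[0,z_0]$. Since $\Phi$ is affine on $hf_0$,
$$4\norm{\Phi-\Psi}_\infty\geq|\Psi(0)-2\Psi(hz_0/2)+\Psi(hz_0)|=|a|(2^{1-\kappa}-1)|hz_0|^\kappa+O(h^{2\kappa}).$$
Next, the non-constant function $a\kappa z^{\kappa-1}$ has a positive distance $c_1$ from the constants in $L^2(f_0)$. By scaling,
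$$\norm{\partial(\Phi-\Psi)}_{L^2(hf_0)}\geq c_1h^\kappa-O(h^{2\kappa}).$$
As $\kappa<1$ and $h=2^{-q}$, both lower bounds follow for large $q$.
\end{proof}

The computed map is more accurate away from the vertices. On any compact subset of $\S\setminus\V$, inequality \eqref{e:interp} gives $|\Phi^q-\Psi|=O(4^{-q})$ even for regular subdivision.

\subsection{Freely chosen subdivisions}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Subdivide $\S$ once so that all angles at the original vertices are small. The new vertices have $\gamma_i=\lambda_i=1$, there are no ears, and $\Psi$ and $\kappa$ are unchanged. For fixed $\lambda$, the sum $\sum_j2\arctan(\lambda\tan\frac{\theta_{i,j}}2)$ tends to $\lambda\theta_i$ as $\max_j\theta_{i,j}\to0$. Hence $\lambda_i\to\gamma_i$, and we can arrange that $K_*<K$.

Run Algorithm \ref{alg} on this surface with $\nu=\kappa/2$. As shown above, for large $q$ it stops with $R\leq2R_0$ after $O(N)$ operations, where $N=|\F^q|\asymp4^q$, and $U^q$ consists of $K$-quasiconformal homeomorphisms. Theorem \ref{thm:approximation} gives the energy estimate on all of $U^q$, and Theorem \ref{thm:feasibility}(2) gives $\norm{\Phi^q-\Psi}_\infty\leq C/N$. So the convex space
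$$\{\Phi\in U^q:\ |\Phi(v)-\Phi^q(v)|<1/N\text{ for all }v\in\V^q\}$$
has the required properties.

Now take any subdivision of $\S$ into $N$ triangles. A simplicial homeomorphism of distortion at most $K'$ satisfies \eqref{e:necessary} with the angles of this subdivision. The derivative of $\theta\mapsto2\arctan(\lambda\tan\frac\theta2)$ lies between $\lambda$ and $1/\lambda$. Hence $\theta_i/K'\leq\Theta_i\leq K'\theta_i$, and $K'\geq K_\infty$.

By \eqref{e:expansion}, $\Psi''$ is not identically zero. Fix a disk $B$ inside a face of $\S$ on which $|\Psi''-b|\leq|b|/2$ for some $b\neq0$. For $z,z'\in B$ we then have
$$\Big|\Psi(z)-2\Psi\Big(\frac{z+z'}2\Big)+\Psi(z')\Big|\geq c|z-z'|^2,\qquad|\Psi'(z)-\Psi'(z')|\geq c|z-z'| .$$
For some face $f$ the convex set $f\cap B$ has area at least $\area(B)/N$, and hence diameter at least $cN^{-1/2}$. A simplicial map $\Phi$ is affine on this set, so the first inequality gives $\norm{\Phi-\Psi}_\infty\geq c/N$.

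By the second inequality, $\{z\in B:|\Psi'(z)-\alpha_f|<t\}$ has area at most $Ct^2$. Taking $t^2=\area(f\cap B)/(2C)$ gives
$$\int_{f\cap B}|\Psi'-\alpha_f|^2\geq c\,\area(f\cap B)^2$$
for every face $f$. Summing over the faces and using the Cauchy--Schwarz inequality, we obtain $\norm{D(\Phi-\Psi)}_2^2\geq c/N$.
\end{proof}

\appendix
\section{}\label{a:LS}

\noindent\textbf{Lemma \ref{lem:LS}.}
\textit{For all large $q$, $\mathcal E$ has a unique minimizer $P\in\mathcal P_n$, and $|P_a(w)-\psi_a(w)|\leq C2^{\,q-q^2}$ for all centers $a$ and all $|w|\leq\frac12$.}

\begin{proof}
Let $Y=(Y_a)$ be a difference of two elements of $\mathcal P_n$. Formula \eqref{e:LS} defines a seminorm on all families of polynomials. Put $D_a=\{p\in B_a:|w_a(p)|\leq\frac12\}$ and
$$M=\max_a\max_{|w|\leq1/2}|Y_a(w)|,\qquad \Delta=\max_{a,b}\max_{D_a\cap D_b}|Y_a\circ w_a-Y_b\circ w_b| .$$
The main point is the stability estimate
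\begin{equation}\label{e:stability}
M\leq C\,\mathcal E(Y)\qquad\text{for all large }q .
\end{equation}

We first show that $M\leq C\Delta$. By \eqref{e:series}, $|Y_a|$ is invariant under conjugation if $a\in\partial\S$, and also under rotation by $2\pi/3$ if $a$ is marked. So its maximum on $|w|\leq\frac12$ is attained in $w_a(D_a)$. Fix a Lipschitz partition of unity $\{\eta_a\}$ with $\eta_a$ supported in $O_a$, and glue the pieces as in the partition of unity method \cite{MB}:
$$X=\sum_b\eta_b\;Y_b\circ w_b .$$
Since $\sum_b\eta_b=1$ and each $Y_b\circ w_b$ is holomorphic, on $D_a$ we have
$$|X-Y_a\circ w_a|\leq\Delta,\qquad|\db X|=\Big|\sum_b\db\eta_b\,(Y_b\circ w_b-Y_a\circ w_a)\Big|\leq C\Delta\quad\text{a.e.}$$
Let $u=X\circ\Psi^{-1}$. The functions $Y_b\circ w_b\circ\Psi^{-1}=Y_b\circ\psi_b^{-1}$ have bounded derivatives on $\Psi(D_b)$, and $\eta_b\circ\Psi^{-1}\in W^{1,s_0}(\T)$. So $u\in W^{1,s_0}(\T)$, and \eqref{e:s0} gives $\norm{\db u}_{s_0}\leq C\Delta$.

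A ball $B_b$ meets $\Gamma_\ell$ only if $b\in\Gamma_\ell$, and then $Y_b\circ w_b$ takes $\Gamma_\ell\cap B_b$ into $\Real e_\ell$ by \eqref{e:series}. Thus $u$ satisfies the boundary condition of Lemma \ref{lem:reflection}. Now \eqref{e:potential} gives $\norm X_\infty\leq C\Delta$, and therefore $M\leq\norm X_\infty+\Delta\leq C\Delta$. The constant does not depend on the degree $n$.

Next we compare $\Delta$ with $\mathcal E(Y)$. The maximum principle, applied to $Y_a(w)/w^n$ outside the circle $|w|=\frac12$, gives
$$|Y_a(w)|\leq(1+4/n)^nM\leq e^4M\qquad\text{for }|w|\leq\tfrac12+\tfrac2n .$$
By Cauchy's estimate, $|Y_a'|\leq e^4nM$ for $|w|\leq\frac12+\frac1n$. Let $p\in D_a\cap D_b$, and let $v$ be a vertex of a face of $\S^{q'}$ containing $p$. For large $q$ this face lies in $B_a\cap B_b$, and
$$|w_a(v)-w_a(p)|,\ |w_b(v)-w_b(p)|\leq C2^{-\kappa q'}\leq1/n .$$
So the triple $(a,b,v)$ occurs in \eqref{e:LS}, and
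$$\Delta\leq\mathcal E(Y)+Cn2^{-\kappa q'}M .$$
Since $n2^{-\kappa q'}\to0$, the last term can be absorbed into $M\leq C\Delta$. This proves \eqref{e:stability}. In particular $\mathcal E^2$ has positive definite quadratic part on $\mathcal P_n$, so it has a unique minimizer $P$.

Let $P^*\in\mathcal P_n$ consist of the Taylor polynomials of degree $n$ of the $\psi_a$. The Taylor coefficients are bounded, so $|P_a^*-\psi_a|\leq C2^{-n}$ for $|w|\leq\frac12+\frac1n$. On overlaps $\psi_a\circ w_a=\Psi=\psi_b\circ w_b$, and the sum \eqref{e:LS} has $O(4^{q'})$ terms. Hence $\mathcal E(P^*)\leq C2^{q'-n}$, and
$$\mathcal E(P-P^*)\leq\mathcal E(P)+\mathcal E(P^*)\leq2\,\mathcal E(P^*)\leq C2^{q'-n}.$$
Applying \eqref{e:stability} to $Y=P-P^*$ completes the proof.
\end{proof}

\end{document}
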